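\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RS}{\mathcal{R}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\IA}{\mathcal{A}}
\newcommand{\IL}{\mathcal{L}}
\newcommand{\Qp}{\mathbb{Q}_{+}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fn}[1]{\mathsf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dcl}[3]{#1\xrightarrow{#2}#3}
\newcommand{\ito}{\to_{\mathsf{i}}}
\newcommand{\down}{{\downarrow}}

\title{Amortised Resource Analysis and Convex Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

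\begin{document}
\maketitle

\begin{abstract}
Hofmann and Moser proved that a term rewrite system which is well-typed in their
potential-based type system is oriented by a typed polynomial interpretation. We
strengthen this implication to an exact characterisation. A constructor system is
well-typed if and only if it is compatible with a descending chain of polyhedral
interpretations of its unannotated signature, and both methods yield the same
bounds. Finitely generated typings correspond to single polyhedral
interpretations, which strictly subsume matrix interpretations. If annotations may
take the value $\infty$, the best derivable bound is the cost in the least convex
interpretation. We also show that the literal converse of Hofmann and Moser's
theorem fails, that tuple interpretations do not suffice, and that no recursively
enumerable termination criterion covers all well-typed systems. In particular,
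typability with resource-polymorphic recursion is undecidable, already for linear
potentials.
\end{abstract}

\section{Introduction}

Two families of methods account for much of the automated complexity analysis of
first-order programs. Amortised resource analysis attaches potential to data by
means of annotated types. It goes back to Hofmann and Jost~\cite{HJ03}, was extended
to polynomial and multivariate bounds by Hoffmann et al.~\cite{HH10,HAH12}, and was
carried over to term rewrite systems (TRSs) by Hofmann and Moser~\cite{HM14,HM15} and
by Moser and Schneckenreither~\cite{MS20}. The interpretation method maps terms into
an ordered algebra. Its best known instances are polynomial~\cite{BCMT01},
matrix~\cite{EWZ08} and tuple interpretations~\cite{KV21,Yam22,GV22}.

Little is known about how the two families compare. The closest result is the main
theorem of~\cite{HM14}: a well-typed, orthogonal and completely defined constructor
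TRS is oriented by a polynomial interpretation over annotated types. That theorem
does not say whether an interpretation can be turned back into a typing, nor whether
the annotated types can be removed from the interpretation. On the strength of the
type systems, Pham and Hoffmann~\cite{PH21} show that polynomially typable programs
compute exactly the polynomial-time functions, and they give a sufficient condition
for a program to be typable. Rajani et al.~\cite{RGGH21} prove relative completeness
of a far richer type theory. We know of no necessary and sufficient semantic
condition for typability in the systems of~\cite{HM14,MS20}. The following example
suggests one, and we return to it in later sections.

\begin{example}\label{ex:1}
The TRS $\RS_0$ is a variant of the program \emph{round} discussed
in~\cite{HH10,KHRG25}.
\begin{align*}
\fn{half}(\fn 0)&\to\fn 0 &
\fn{half}(\fn s(\fn 0))&\to\fn 0 &
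\fn{half}(\fn s(\fn s(x)))&\to\fn s(\fn{half}(x))\\
\fn{dbl}(\fn 0)&\to\fn 0 &&&
\fn{dbl}(\fn s(x))&\to\fn s(\fn s(\fn{dbl}(x)))\\
\fn{rnd}(\fn 0)&\to\fn 0 &&&
\fn{rnd}(\fn s(x))&\to\fn s(\fn{dbl}(\fn{rnd}(\fn{half}(x))))
\end{align*}
If the result of $\fn{rnd}$ has to carry $q$ units of potential per successor, then
the result of the recursive call has to carry $2q+1$. The amortised analysis thus
uses infinitely many types for $\fn{rnd}$, a phenomenon known as
\emph{resource-polymorphic recursion}. Yet all these types are linear combinations of
two inequalities, $m\leqslant 3\xi+1$ and $\eta\leqslant\xi$, which relate the cost
$m$, the input size $\xi$ and the output size $\eta$.
\end{example}

We therefore interpret a function symbol by a convex set of triples $(\xi,m,\eta)$
and read a type as a half-space containing this set. Under this reading amortised
analysis and the interpretation method are dual to each other. We prove the following.
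\begin{itemize}
\item A constructor TRS is well-typed if and only if it is compatible with a chain of
polyhedral interpretations. Finitely generated typings correspond to single
polyhedral interpretations. Both translations preserve every bound
(Theorem~\ref{t:main}, the main result). The interpretations involve no annotated
types, and the TRS need not be orthogonal or completely defined.
\item If annotations have a fixed length and may contain $\infty$, there is a greatest
typing. It is the dual of the least compatible convex interpretation, which therefore
gives the exact value of the best derivable bound (Theorem~\ref{t:least}).
\item Every matrix interpretation yields a typing with the same bound
(Corollary~\ref{c:matrix}). On the other hand, some well-typed TRS has no polynomial,
matrix or tuple interpretation, and some TRS oriented in the sense of~\cite{HM14} has
no typing (Proposition~\ref{p:bool}).
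\item Chains cannot be avoided. No recursively enumerable class of terminating TRSs
contains all TRSs that are well-typed with linear potentials. Hence typability is
undecidable (Theorem~\ref{t:undec} and Corollary~\ref{c:undec}).
\end{itemize}

Several ingredients are borrowed. Polyhedral size relations are classical in program
analysis~\cite{CH78,BK96}, as is the use of Farkas' lemma in termination
proofs~\cite{SG91,PR04}. The separation of cost and size is taken from tuple
interpretations~\cite{KV21,GV22}. Kahn et al.~\cite{KHRG25} represent families of
cost-free types by linear maps and prove this sound; such maps are transposes of
affine size bounds. The undecidability proof combines the recursion scheme of
Example~\ref{ex:1} with probabilistic automata~\cite{Paz71} and a restart matrix in
the manner of Blondel and Tsitsiklis~\cite{BT00}.

Sections~\ref{s:trs} and~\ref{s:types} fix notation and recall the type system.
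Section~\ref{s:convex} introduces convex interpretations, Section~\ref{s:duality}
proves the main result, and Section~\ref{s:limits} contains the separations. Open
problems are collected in Section~\ref{s:conclusion}.

\section{Typed Term Rewrite Systems}\label{s:trs}

We fix a finite set of typed function symbols, divided into \emph{constructors} and
\emph{defined symbols}. All terms respect the types. As the type of a term is
determined by the term, we leave it implicit. A \emph{constructor term} contains no
defined symbol, and a \emph{value} is a ground constructor term. The number of
symbols in $t$ is $|t|$. The root position is $\varepsilon$, and $\pi k$ is the
position of the $k$-th argument below $\pi$.

Throughout, a \emph{TRS} $\RS$ is a finite set of rules $f(l_1,\dots,l_n)\to r$ in
which $f$ is defined, the $l_k$ are constructor terms, both sides have the same type,
and every variable of $r$ occurs on the left. We do not require $\RS$ to be
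left-linear or non-overlapping. Nor need it be \emph{completely defined}, that is,
ground normal forms need not be values. An \emph{innermost step} $s\ito s'$ contracts
a redex whose proper subterms are normal forms.

\begin{definition}
A term $f(t_1,\dots,t_n)$ is \emph{basic} if $f$ is defined and the $t_k$ are
constructor terms. We write $\mathrm{dh}(t)$ for the supremum of the lengths of
innermost derivations from $t$. The \emph{runtime complexity} of $\RS$ is
$\mathrm{rc}(n)=\sup\{\mathrm{dh}(t)\mid t\text{ is basic and }|t|\leqslant n\}$.
\end{definition}

\section{Annotated Types}\label{s:types}

Let $\Qp$ denote the non-negative rationals and let $I$ be $\{1,\dots,d\}$ or
$\{1,2,\dots\}$. The second choice covers the annotations of unbounded length
in~\cite{HM14}. The elements of $V=\Qp^I$ are called \emph{sizes} and are ordered
componentwise. An \emph{annotation} is an element of $V$ with finitely many non-zero
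entries. We write $e_i$ for the unit vectors and $\ip q\xi=\sum_i q_i\xi_i$. For tuples
we put $\ip{\vec u}{\vec\xi}=\sum_k\ip{u_k}{\xi_k}$. A \emph{context} $\Gamma$ maps
finitely many variables to annotations and all others to $0$. A \emph{valuation}
$\alpha$ maps variables to sizes, and $\ip\Gamma\alpha=\sum_x\ip{\Gamma(x)}{\alpha(x)}$.

\begin{definition}
A \emph{declaration} $\dcl{\vec u}{p}{q}$ for an $n$-ary symbol consists of
annotations $u_1,\dots,u_n,q$ and a cost $p\in\Qp$. A \emph{signature} $\FS$ assigns a
set $\FS(g)$ of declarations to each symbol $g$. A constructor must have exactly one
declaration for each $q$, and $(\vec u,p)$ must depend linearly on $q$.

We call $\FS$ \emph{functional} if the defined symbols also have exactly one
declaration for each $q$. A functional signature is \emph{monotone} if $(\vec u,p)$
always depends monotonically on $q$.
\end{definition}

Linearity is the superposition principle of~\cite{HM14}. That paper defines only
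functional signatures, whereas \cite{MS20} admits several declarations for the same
result annotation of a defined symbol, as we do.

The declarations of a constructor $c$ amount to an affine map $[c]\colon V^n\to V$,
determined by
\begin{equation}\label{e:con}
\ip{q}{[c](\vec\xi)}=p+\ip{\vec u}{\vec\xi}
\qquad\text{for all }\dcl{\vec u}{p}{q}\text{ in }\FS(c).
\end{equation}
Its coefficients lie in $\Qp$, and each output coordinate depends on finitely many
input coordinates. Every map of this kind arises in this way. We call the family of
the $[c]$ the \emph{size algebra}. It is arbitrary, but fixed unless stated otherwise.

Evaluating a constructor term $l$ in the size algebra under $\alpha$ gives a size
$\sz l_\alpha$. The size $\sz v$ of a normal form $v$ is computed likewise, where
variables and subterms with a defined root have size $0$. The \emph{potential} of $v$
is $\Phi(v:q)=\ip q{\sz v}$. On values this is the potential of~\cite{HM14}.

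Typing judgements are derived by two rules.
\[
\frac{\Gamma(x)\geqslant q}{\Gamma\vdash^{p}x:q}
\qquad
\frac{\begin{array}{c}
(\dcl{\vec u}{p_0}{q'})\in\FS(g)\qquad
\Gamma_k\vdash^{p_k}t_k:u_k\quad(1\leqslant k\leqslant n)\\
q'\geqslant q\qquad\Gamma\geqslant\Gamma_1+\dots+\Gamma_n\qquad
p\geqslant p_0+\dots+p_n
\end{array}}{\Gamma\vdash^{p}g(t_1,\dots,t_n):q}
\]
Unfolding them, a derivation of $\Gamma\vdash^p t:q$ is a choice of a declaration
$\dcl{\vec u_\pi}{p_\pi}{q_\pi}$ for the symbol at each non-variable position $\pi$ of
$t$, subject to the following conditions. Define the \emph{demands} by
$w_\varepsilon=q$ and $w_{\pi k}=u_{\pi,k}$. Then for all non-variable positions $\pi$
and all variables $x$,
\begin{equation}\label{e:der}
w_\pi\leqslant q_\pi,\qquad
\sum_{\pi'\colon t|_{\pi'}=x}w_{\pi'}\leqslant\Gamma(x),\qquad
\sum_{\pi'}p_{\pi'}\leqslant p .
\end{equation}
These are the judgements derivable in~\cite[Figure~2]{HM14}. Indeed, each rule given
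there preserves the existence of such a choice. Conversely, a choice types the
linearisation of $t$ by composition and subtyping, and then $t$ by sharing and
weakening.

\begin{definition}\label{d:welltyped}
Let $\delta=(\dcl{\vec u}pq)$ be a declaration for a defined symbol $f$. For a rule
$l\to r$ with $l=f(l_1,\dots,l_n)$, repeated use of~\eqref{e:con} gives a cost $p_l$
and a context $\Gamma_l$ such that
\begin{equation}\label{e:foot}
p+\sum_k\ip{u_k}{\sz{l_k}_\alpha}=p_l+\ip{\Gamma_l}\alpha
\qquad\text{for all }\alpha .
\end{equation}
We say that $\FS$ \emph{justifies} $\delta$ if $p_l\geqslant1$ and
$\Gamma_l\vdash^{p_l-1}r:q$ hold for every rule for $f$. The TRS $\RS$ is
\emph{well-typed} wrt.\ $\FS$ if $\FS$ justifies all its declarations for defined
symbols. It is \emph{typable} if, for some size algebra, it is well-typed wrt.\ a
signature that gives every defined symbol at least one declaration.
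\end{definition}

The definition in~\cite{HM14} quantifies over all typings of the $l_k$. It agrees with
ours, because \eqref{e:foot} describes the least of these typings.

\begin{example}[continued from Example~\ref{ex:1}]\label{ex:2}
Let $I=\{1\}$, $[\fn 0]=0$ and $[\fn s](\xi)=\xi+1$. Then $\RS_0$ is well-typed wrt.\
the declarations
\[
\fn{half}\colon\dcl{\tfrac{q+1}2}1q,\qquad
\fn{dbl}\colon\dcl{2q+1}1q,\qquad
\fn{rnd}\colon\dcl{q+3}1q\qquad(q\in\Qp).
\]
In the recursive rule for $\fn{rnd}$ the budget $p_l-1=q+3$ pays $q$ for $\fn s$ and
$1$ for each of the three calls. The demand on $x$ is $(2q+5)/2\leqslant q+3$.
\end{example}

A functional signature induces the \emph{typed polynomial interpretation} $\gamma$
of~\cite{HM14}. We extend it to open terms by
\[
\gamma_\alpha(x:q)=\ip q{\alpha(x)},\qquad
\gamma_\alpha(g(t_1,\dots,t_n):q)=p+\sum_k\gamma_\alpha(t_k:u_k),
\]
where $\dcl{\vec u}pq$ is the declaration of $g$ at $q$. We say that $\gamma$
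\emph{orients} $\RS$ if each rule decreases strictly at each $q$ whenever its variables
are instantiated by values. Theorem~5.1 of~\cite{HM14} states that well-typedness
implies this.\footnote{Its proof tacitly uses monotonicity, in the subtyping case of
Lemma~4.3, and this assumption is needed. Take the rules $g\to f$ and $f\to\fn 0$ with
$[\fn 0]=0$. Give $g$ cost $2$ at every $q$. Give $f$ cost $100$ at $q=0$ and cost $1$
elsewhere. The TRS is well-typed by subtyping, but $\gamma(g:0)<\gamma(f:0)$.
Theorem~\ref{t:main} needs no such assumption.}
As a first step we observe that quantifying over all valuations gives an equivalence.

\begin{proposition}\label{p:gamma}
Let $\FS$ be functional and monotone. Then $\RS$ is well-typed wrt.\ $\FS$ if and only
if $\gamma_\alpha(l:q)\geqslant1+\gamma_\alpha(r:q)$ for all rules $l\to r$, all $q$ and
all valuations $\alpha$.
\end{proposition}
\begin{proof}
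Choose at each non-variable position of $r$ the declaration with $q_\pi=w_\pi$. Summing
costs and demands gives $p_r$ and $\Gamma_r$ with
$\gamma_\alpha(r:q)=p_r+\ip{\Gamma_r}\alpha$. By monotonicity and induction from the
root, any other choice has at least these demands and costs at every position. So
$\Gamma\vdash^pr:q$ holds exactly if $\Gamma\geqslant\Gamma_r$ and $p\geqslant p_r$.
Moreover $\gamma_\alpha(l:q)=p_l+\ip{\Gamma_l}\alpha$. Finally, an inequality between
affine forms holds for all $\alpha$ exactly if it holds coefficientwise.
\end{proof}

Here $\gamma$ is merely the signature in another notation. We now turn to
interpretations that do not mention a typing.

\section{Convex Interpretations}\label{s:convex}

\begin{definition}\label{d:int}
An \emph{interpretation} $\IA$ assigns to each $n$-ary defined symbol $f$ a set
$\IA(f)\subseteq V^n\times\Qp\times V$ that contains $(\vec0,0,0)$ and is
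\emph{monotone}: if it contains $(\vec\xi,m,\eta)$, then it contains every
$(\vec\xi',m',\eta')$ with $\vec\xi'\geqslant\vec\xi$, $m'\leqslant m$ and
$\eta'\leqslant\eta$. For constructors we put
$\IA(c)=\{(\vec\xi,0,\eta)\mid\eta\leqslant[c](\vec\xi)\}$.

We call $\IA$ \emph{convex} if each $\IA(f)$ is closed under rational convex
combinations. We call it \emph{polyhedral} if each $\IA(f)$ is given by finitely many
inequalities
\begin{equation}\label{e:poly}
\kappa m+\ip q\eta\leqslant p+\ip{\vec u}{\vec\xi},
\end{equation}
where $\kappa\in\{0,1\}$, $p\in\Qp$, and $q$ and the $u_k$ are annotations.
\end{definition}

For finite $I$, every monotone rational polyhedron containing the origin has this
form. To see this, write a defining inequality as in~\eqref{e:poly} with arbitrary
signs. The origin forces $p\geqslant0$ and upward closure forces $\vec u\geqslant0$. By
downward closure, negative coefficients on the left can be replaced by $0$. Rescaling
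gives $\kappa\in\{0,1\}$.

A term denotes a set of pairs of a cost and a size. For $S_k\subseteq\Qp\times V$ let
\begin{multline*}
\IA(g)[S_1,\dots,S_n]=\{(m_0+\dots+m_n,\eta)\mid{}\\
(m_k,\eta_k)\in S_k\text{ for all }k\geqslant1,\
(\eta_1,\dots,\eta_n,m_0,\eta)\in\IA(g)\}.
\end{multline*}
Writing $\down\xi=\{(0,\eta)\mid\eta\leqslant\xi\}$, we define
\[
[x]^\IA_\alpha=\down\alpha(x),\qquad
[g(t_1,\dots,t_n)]^\IA_\alpha=\IA(g)\bigl[[t_1]^\IA_\alpha,\dots,[t_n]^\IA_\alpha\bigr].
\]
All these sets contain $(0,0)$. A constructor term $l_k$ denotes $\down\sz{l_k}_\alpha$.
Hence for a left-hand side $l=f(l_1,\dots,l_n)$ we have
\begin{equation}\label{e:lhs}
[l]^\IA_\alpha=\{(m,\eta)\mid(\sz{l_1}_\alpha,\dots,\sz{l_n}_\alpha,m,\eta)\in\IA(f)\}.
\end{equation}

\begin{definition}
We write $S\sqsupset S'$ if $(m+1,\eta)\in S$ for all $(m,\eta)\in S'$. The TRS $\RS$
and $\IA$ are \emph{compatible} if $[l]^\IA_\alpha\sqsupset[r]^\IA_\alpha$ for all rules
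$l\to r$ and all valuations $\alpha$.

A triple $(\vec\xi,m,\eta)$ \emph{satisfies} the declaration $\dcl{\vec u}pq$ if
$m+\ip q\eta\leqslant p+\ip{\vec u}{\vec\xi}$. A declaration for $g$ is \emph{valid} in
$\IA$ if all triples in $\IA(g)$ satisfy it. For a signature $\FS$, we let $\IA_\FS(f)$
be the set of triples that satisfy all declarations in $\FS(f)$.
\end{definition}

Clearly $\IA_\FS$ is a convex interpretation in which all of $\FS$ is valid. By
\eqref{e:con}, the declarations of the constructors are valid in every interpretation.

\begin{example}[continued from Example~\ref{ex:2}]
The TRS $\RS_0$ is compatible with the polyhedral interpretation
\[
\begin{array}{lll}
\fn{half}\colon & m\leqslant\xi/2+1, & \eta\leqslant\xi/2,\\
\fn{dbl}\colon & m\leqslant\xi+1, & \eta\leqslant2\xi,\\
\fn{rnd}\colon & m\leqslant3\xi+1, & \eta\leqslant\xi .
\end{array}
\]
For $\alpha(x)=\xi$, the right-hand side of the recursive rule for $\fn{rnd}$ has cost at
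most $5\xi/2+3$ and size at most $\xi+1$. The left-hand side admits cost $3\xi+4$ and
size $\xi+1$. In each line, adding $q$ times the second inequality to the first gives
the declaration of Example~\ref{ex:2}.
\end{example}

Compatibility bounds the runtime complexity. For an arbitrary term $s$, put
$\sem s=\down\sz s$ if $s$ is a normal form, and
$\sem s=\IA(g)[\sem{s_1},\dots,\sem{s_n}]$ if $s=g(s_1,\dots,s_n)$ is reducible. Let
$\Phi_\IA(s:q)=\sup\{m+\ip q\eta\mid(m,\eta)\in\sem s\}$. This extends the potential
$\Phi$ to all terms, possibly with value $\infty$.

\begin{theorem}\label{t:sound}
Let $\RS$ be compatible with $\IA$. If $s\ito s'$, then $\sem s\sqsupset\sem{s'}$, and
so $\Phi_\IA(s:q)\geqslant1+\Phi_\IA(s':q)$ for all $q$. If $\dcl{\vec u}pq$ is a valid
declaration for $f$ and $v_1,\dots,v_n$ are normal forms, then
\[
\mathrm{dh}(f(v_1,\dots,v_n))\leqslant p+\sum_k\Phi(v_k:u_k).
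\]
\end{theorem}
\begin{proof}
Every $\sem s$ contains $(0,0)$. Furthermore
\begin{equation}\label{e:incl}
\sem{g(s_1,\dots,s_n)}\subseteq\IA(g)[\sem{s_1},\dots,\sem{s_n}].
\end{equation}
This is an equality unless the term is a normal form with a defined root, and in that
case the left side is $\{(0,0)\}$.

Consider a root step $l\sigma\ito r\sigma$ and let $\alpha(x)=\sz{x\sigma}$. The
arguments $l_k\sigma$ are normal forms of size $\sz{l_k}_\alpha$, so
$\sem{l\sigma}=[l]^\IA_\alpha$. Induction on $r$ with~\eqref{e:incl} gives
$\sem{r\sigma}\subseteq[r]^\IA_\alpha$. Thus $\sem{l\sigma}\sqsupset\sem{r\sigma}$. For a
step $s_k\ito s_k'$ in an argument, the induction hypothesis gives
\[
\sem{g(\dots,s_k,\dots)}=\IA(g)[\dots,\sem{s_k},\dots]
\sqsupset\IA(g)[\dots,\sem{s'_k},\dots]\supseteq\sem{g(\dots,s_k',\dots)} .
\]
Hence a derivation of length $m$ from $f(v_1,\dots,v_n)$ shows that
$(m,0)\in\sem{f(v_1,\dots,v_n)}$. By~\eqref{e:incl} and monotonicity,
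$(\sz{v_1},\dots,\sz{v_n},m,0)\in\IA(f)$, and validity gives the bound.
\end{proof}

In particular, suppose that every defined symbol has a valid declaration and that each
coordinate of $\sz v$ is $O(|v|^k)$, where $k\geqslant0$. Then $\mathrm{rc}(n)\in O(n^k)$.

\section{Duality}\label{s:duality}

We first show that typing derivations prove only true inequalities about
interpretations. Then we show that they prove all of them in the polyhedral case.

\begin{lemma}\label{l:weak}
Suppose that all declarations of $\FS$ are valid in $\IA$ and that $\Gamma\vdash^pt:q$.
Then
\begin{equation}\label{e:sem}
m+\ip q\eta\leqslant p+\ip\Gamma\alpha
\qquad\text{for all $\alpha$ and all }(m,\eta)\in[t]^\IA_\alpha .
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $t$. The case of a variable is immediate. For
$t=g(t_1,\dots,t_n)$ we use the notation of the typing rule and of the definition of
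$\IA(g)[\cdots]$. Validity and $q\leqslant q'$ give
$m_0+\ip q\eta\leqslant p_0+\sum_k\ip{u_k}{\eta_k}$. Add $m_1+\dots+m_n$ to both sides
and apply the induction hypotheses
$m_k+\ip{u_k}{\eta_k}\leqslant p_k+\ip{\Gamma_k}\alpha$.
\end{proof}

Let $\IA$ be polyhedral, and let $(\kappa_j,\vec u_j,p_j,q_j)_j$ be the given
inequalities~\eqref{e:poly} for $f$. We define $\FS_\IA(f)$ as the set of declarations
\[
\textstyle\sum_j\lambda_j\,(\dcl{\vec u_j}{p_j}{q_j})
\qquad\text{with }\lambda_j\in\Qp\text{ and }\sum_j\lambda_j\kappa_j\geqslant1,
\]
where the sum is taken componentwise. They are all valid in $\IA$, as $m\geqslant0$.

We use the affine form of Farkas' lemma~\cite[Corollary~7.1h]{Sch86}. Suppose that a
finite system $h_j\geqslant0$ of rational affine inequalities is solvable and implies
the rational affine inequality $h\geqslant0$. Then $h$ is a combination of the $h_j$ and
the constant $1$ with coefficients in $\Qp$.

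\begin{lemma}\label{l:strong}
If $\IA$ is polyhedral and~\eqref{e:sem} holds, then $\Gamma\vdash^pt:q$ is derivable
in $\FS_\IA$. This remains true if some entries of $\Gamma$ are $\infty$, where
$\infty\cdot0=0$.
\end{lemma}
\begin{proof}
Let $P$ be the set of positions of defined symbols in $t$. As non-negative unknowns we
take the entries of $\alpha(x)$ for the variables $x$ of $t$ and, for each $\pi\in P$, a
number $m_\pi$ and the entries of a size $\eta_\pi$. To each position $\pi$ we associate
a vector $Y_\pi$ of affine forms:
\[
Y_\pi=\begin{cases}
\alpha(x)&\text{if $t|_\pi$ is the variable $x$},\\
\eta_\pi&\text{if }\pi\in P,\\
[c](Y_{\pi1},\dots,Y_{\pi n})&\text{if the symbol at $\pi$ is the constructor $c$}.
\end{cases}
\]
For each $\pi\in P$ and each inequality $j$ of the symbol at $\pi$ we impose the
constraint
\[
h_{\pi,j}:=p_j+\sum_k\ip{u_{j,k}}{Y_{\pi k}}-\kappa_jm_\pi-\ip{q_j}{\eta_\pi}\geqslant0 .
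\]
Setting all unknowns to $0$ gives a solution. By induction on $t$, every solution
satisfies $(\sum_{\pi\in P}m_\pi,Y_\varepsilon)\in[t]^\IA_\alpha$. So by~\eqref{e:sem}
the constraints imply
\[
h:=p+\ip\Gamma\alpha-\sum_{\pi\in P}m_\pi-\ip q{Y_\varepsilon}\geqslant0 .
\]
Only finitely many unknowns occur in $h$ and the $h_{\pi,j}$, even if $I$ is infinite.
By Farkas' lemma there are $\lambda_{\pi,j}\in\Qp$ such that all coefficients of
$h'=h-\sum_{\pi,j}\lambda_{\pi,j}h_{\pi,j}$, including the constant, are non-negative.

For $\pi\in P$ put
$(\kappa_\pi,\vec u_\pi,p_\pi,q_\pi)=\sum_j\lambda_{\pi,j}(\kappa_j,\vec u_j,p_j,q_j)$.
Define the demands from the root downwards by $w_\varepsilon=q$ and
$w_{\pi k}=u_{\pi,k}$, choosing at each constructor position the declaration with
$q_\pi=w_\pi$. At such a position \eqref{e:con} gives
$\ip{w_\pi}{Y_\pi}=p_\pi+\sum_k\ip{w_{\pi k}}{Y_{\pi k}}$. We use this identity to
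eliminate all constructor positions from $h'$ and obtain
\begin{align*}
h'={}&\Bigl(p-\sum_\pi p_\pi\Bigr)
+\sum_x\Bigl\langle\Gamma(x)-\sum_{\pi\colon t|_\pi=x}w_\pi,\ \alpha(x)\Bigr\rangle\\
&+\sum_{\pi\in P}\bigl((\kappa_\pi-1)m_\pi+\ip{q_\pi-w_\pi}{\eta_\pi}\bigr),
\end{align*}
where the first sum ranges over all non-variable positions. The coefficient of $m_\pi$
shows $\kappa_\pi\geqslant1$, so $\dcl{\vec u_\pi}{p_\pi}{q_\pi}$ belongs to $\FS_\IA$.
Non-negativity of the remaining coefficients gives~\eqref{e:der}.

If $\Gamma(x)_i=\infty$, replace the unknown $\alpha(x)_i$ by $0$ throughout. The
argument is unchanged, and \eqref{e:der} imposes no condition on this entry.
\end{proof}

We say that $\IA$ \emph{respects} a declaration $\delta$ for $f$ if, for every rule
$f(l_1,\dots,l_n)\to r$, every $\alpha$ and every $(m,\eta)\in[r]^\IA_\alpha$, the triple
$(\sz{l_1}_\alpha,\dots,\sz{l_n}_\alpha,m+1,\eta)$ satisfies $\delta$. By~\eqref{e:lhs}, a
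compatible interpretation respects all declarations that are valid in it.

\begin{lemma}\label{l:respect}
Let $\delta$ be a declaration for a defined symbol.
\begin{enumerate}
\item If $\FS$ justifies $\delta$, then $\IA_\FS$ respects $\delta$.
\item If a polyhedral $\IA$ respects $\delta$, then $\FS_\IA$ justifies $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{e:foot}, $\IA$ respects $\delta$ exactly if
$1+m+\ip q\eta\leqslant p_l+\ip{\Gamma_l}\alpha$ holds for all rules $l\to r$ of the
symbol, all $\alpha$ and all $(m,\eta)\in[r]^\IA_\alpha$. Taking $\alpha=0$ and
$(m,\eta)=(0,0)$ shows that this entails $p_l\geqslant1$. Now apply Lemmas~\ref{l:weak}
and~\ref{l:strong}.
\end{proof}

A polyhedron has finitely many faces, whereas a signature may contain infinitely many
independent declarations. We therefore allow the right-hand side of a rule to be
interpreted more precisely than its left-hand side.

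\begin{definition}
A \emph{polyhedral chain} is a sequence $\IA_0,\IA_1,\dots$ of polyhedral
interpretations with $\IA_i(f)\supseteq\IA_{i+1}(f)$ for all $i$ and $f$. It is
\emph{compatible} with $\RS$ if $[l]^{\IA_i}_\alpha\sqsupset[r]^{\IA_{i+1}}_\alpha$ for
all $i$, all rules $l\to r$ and all $\alpha$. A declaration is \emph{valid} in the chain
if it is valid in some $\IA_i$.

A signature $\FS$ is \emph{finitely generated} if for each defined $f$ there are finite
sets $D$ and $Z$ of declarations such that
\[
D+\N Z\subseteq\FS(f)\subseteq\mathrm{conv}(D)+\mathrm{cone}(Z).
\]
Here $\N Z$ is the set of finite sums of elements of $Z$, and the hulls are rational.
\end{definition}

The case $Z=\varnothing$ covers signatures with finitely many declarations for defined
symbols. In general $Z$ plays the role of the cost-free types of~\cite{HH10}. We can now
state the main result. Its hypotheses on $\RS$ are only those of Section~\ref{s:trs}.

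\begin{theorem}\label{t:main}
Let $\RS$ be a TRS and let $E$ be a set of declarations for defined symbols.
\begin{enumerate}
\item $\RS$ is well-typed wrt.\ a signature containing $E$ if and only if $\RS$ is
compatible with a polyhedral chain in which all of $E$ is valid.
\item Let $E$ be finite. Then $\RS$ is well-typed wrt.\ a finitely generated signature
containing $E$ if and only if $\RS$ is compatible with a polyhedral interpretation in
which all of $E$ is valid.
\end{enumerate}
Moreover, if $\RS$ is well-typed wrt.\ $\FS$, then $\RS$ is compatible with the convex
interpretation $\IA_\FS$.
\end{theorem}
\begin{proof}
We begin with the last assertion. By Lemma~\ref{l:respect}(1), $\IA_\FS$ respects every
declaration in $\FS(f)$. So the triples mentioned in the definition of respect lie in
$\IA_\FS(f)$. By~\eqref{e:lhs} this is compatibility.

(1) Suppose that $\RS$ is well-typed wrt.\ $\FS\supseteq E$. There are only countably
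many declarations, and each is justified by finitely many others. So we can exhaust
$\FS$ by signatures $\FS_0\subseteq\FS_1\subseteq\cdots$, each with finitely many
declarations for defined symbols, such that $\FS_{i+1}$ justifies those of $\FS_i$. The
interpretations $\IA_i=\IA_{\FS_i}$ form a polyhedral chain in which $E$ is valid. By
Lemma~\ref{l:respect}(1), $\IA_{i+1}$ respects every declaration in $\FS_i(f)$.
By~\eqref{e:lhs} this means $[l]^{\IA_i}_\alpha\sqsupset[r]^{\IA_{i+1}}_\alpha$.

Conversely, given a compatible chain in which $E$ is valid, let $\FS(f)$ consist of all
declarations that are valid in the chain. If $\delta$ is valid in $\IA_i$, then
$\IA_{i+1}$ respects $\delta$, by compatibility and~\eqref{e:lhs}. By
Lemma~\ref{l:respect}(2), $\delta$ is justified by $\FS_{\IA_{i+1}}\subseteq\FS$.

(2) Let $\RS$ be well-typed wrt.\ a finitely generated $\FS\supseteq E$. It suffices to
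show that $\IA_\FS$ is polyhedral. If $D=\varnothing$, then $\FS(f)=\varnothing$ and
$\IA_\FS(f)$ is the whole space. Otherwise $\IA_\FS(f)$ is given by the
inequalities~\eqref{e:poly} with $\kappa=1$ for the elements of $D$ and with $\kappa=0$
for the elements of $Z$. These inequalities are sufficient by the upper bound on
$\FS(f)$. They are necessary by the lower bound: for $\delta\in D$ and $\zeta\in Z$,
consider $\delta+i\zeta$ and let $i$ tend to infinity.

Conversely, let $\IA$ be a compatible polyhedral interpretation in which $E$ is valid.
Adding $E$ to the defining inequalities does not change $\IA$, and it ensures
$E\subseteq\FS_\IA$. Each declaration in $\FS_\IA(f)$ is valid in $\IA$, hence respected
by $\IA$, hence justified by $\FS_\IA$. Finally, $\FS_\IA$ is finitely generated: take
for $D$ the inequalities with $\kappa=1$ and for $Z$ all inequalities.
\end{proof}

The two methods thus prove the same declarations, and hence the same bounds. In
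particular, $\RS$ is typable exactly if, for some size algebra, it is compatible with a
polyhedral chain that bounds the cost of every defined symbol by an affine function.

The forward direction recovers the bounds of~\cite{HM14}. Let $\FS$ be functional and
let $t$ be ground. Then $\vdash^{\gamma(t:q)}t:q$ is derivable, so \eqref{e:incl} and
Lemma~\ref{l:weak} give $\Phi_{\IA_\FS}(t:q)\leqslant\gamma(t:q)$. By
Theorem~\ref{t:sound} this smaller potential decreases in every innermost step.

The backward direction turns familiar interpretations into typings. A \emph{matrix
interpretation}~\cite{EWZ08} assigns to every symbol $g$ a map
$M(g)(\vec\xi)=\sum_kG_k\xi_k+g_0$ on $\N^d$, where the matrices $G_k$ have entries in
$\N$ and $(G_k)_{11}\geqslant1$. It is compatible with $\RS$ if
$M_\alpha(l)\geqslant M_\alpha(r)+e_1$ holds coefficientwise for every rule. The first
coordinate of the interpretation of a term then bounds its derivation height.

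\begin{corollary}\label{c:matrix}
If $\RS$ is compatible with a matrix interpretation $M$, then it is well-typed wrt.\ a
finitely generated signature that bounds $\mathrm{dh}(t)$ by $M(t)_1$ for every ground
basic term $t$.
\end{corollary}
\begin{proof}
Put $[c]=M(c)$ and
$\IA(f)=\{(\vec\xi,m,\eta)\mid\eta+me_1\leqslant M(f)(\vec\xi)\}$. This interpretation is
polyhedral. Since $G_ke_1\geqslant e_1$, induction on $t$ shows that
$\eta+me_1\leqslant M_\alpha(t)$ for all $(m,\eta)\in[t]^\IA_\alpha$. With \eqref{e:lhs}
it follows that $\IA$ is compatible with $\RS$. Apply Theorem~\ref{t:main}(2) to the
valid declarations $m+\eta_1\leqslant M(f)(\vec\xi)_1$.
\end{proof}

\paragraph{The best bound}
A single convex interpretation captures the type system once its annotations are
completed. For the rest of this section let $I$ be finite. An \emph{extended}
declaration may have entries in the real interval $[0,\infty]$, where $0\cdot\infty=0$.
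The declarations of the constructors extend by linearity. Derivations and
well-typedness are defined as before, except that a rule with $p_l=\infty$ imposes no
obligation. Equations~\eqref{e:con} and~\eqref{e:foot}, Lemma~\ref{l:weak} and
Lemma~\ref{l:respect}(1) remain true, as their proofs use only sums and non-negative
multiples. So does the last assertion of Theorem~\ref{t:main}.

Let $\IL$ be the least family of sets that contain the origin and are closed under
monotonicity, rational convex combinations and the following clause: if
$f(l_1,\dots,l_n)\to r$ is a rule and $(m,\eta)\in[r]^\IL_\alpha$, then
$(\sz{l_1}_\alpha,\dots,\sz{l_n}_\alpha,m+1,\eta)\in\IL(f)$. This is the least convex
interpretation compatible with $\RS$.

\begin{theorem}\label{t:least}
The extended declarations valid in $\IL$ form the greatest extended signature wrt.\
which $\RS$ is well-typed. For every defined $f$ and every $\vec\xi\in V^n$, the least
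bound $p+\ip{\vec u}{\vec\xi}$ given by a declaration for $f$ in this signature exists
and equals
\[
\varphi(\vec\xi):=\sup\{m\mid(\vec\xi,m,0)\in\IL(f)\}.
\]
\end{theorem}
\begin{proof}
If $\RS$ is well-typed wrt.\ $\FS$, then $\IA_\FS$ is convex and compatible. So it
contains $\IL$, and all of $\FS$ is valid in $\IL$.

Conversely, let $\dcl{\vec u}pq$ be valid in $\IL$, and let $l\to r$ be a rule for its
symbol with $p_l<\infty$. As $\IL$ respects the declaration, we have $p_l\geqslant1$, and
\eqref{e:sem} holds for $\IL$, $r$, $\Gamma_l$, $p_l-1$ and $q$. Let $X$ be the space of
all choices of a demand $w_\varepsilon$ and of a tuple $(\vec u_\pi,p_\pi,q_\pi)$ for each
non-variable position of $r$, with entries in $[0,\infty]$. It is compact. Consider the
following conditions on a point of $X$.
\begin{enumerate}
\item[(a)] The tuple at each constructor position is a declaration of that constructor.
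\item[(b)] For each position $\pi$ of a defined symbol $g$ and each triple in $\IL(g)$:
the triple satisfies the tuple at $\pi$.
\item[(c)] For all rational $q'\leqslant q$ and $p'\geqslant p_l-1$, and all
$\Gamma'\geqslant\Gamma_l$ with entries in $\Qp\cup\{\infty\}$: we have
$w_\varepsilon\geqslant q'$, and \eqref{e:der} holds for $\Gamma'$ and $p'$.
\end{enumerate}
Each condition defines a closed set, since addition and multiplication by a finite
constant are continuous on $[0,\infty]$.

Take finitely many of the conditions. Those of kind~(c) follow from a single one, say
for $(q',p',\Gamma')$. For each $g$, form the convex hull of the origin and the finitely
many triples mentioned in~(b), and close it under monotonicity. The result is a
projection of a rational polyhedron. By the remark after Definition~\ref{d:int} we
obtain a polyhedral interpretation $\mathcal B\subseteq\IL$. Now \eqref{e:sem} holds for
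$\mathcal B$, $r$, $\Gamma'$, $p'$ and $q'$. So Lemma~\ref{l:strong} provides a
derivation, and this is a point of $X$ that meets the chosen conditions. By compactness
some point meets all conditions. It yields a derivation of $\Gamma_l\vdash^{p_l-1}r:q$
from declarations valid in $\IL$. This proves the first assertion.

By validity, every bound is at least $\varphi(\vec\xi)$. If $\varphi(\vec\xi)=\infty$, it
is attained by $p=\infty$. Otherwise let $W$ be the set of $\vec\zeta\in V^n$ that vanish
in all coordinates where $\vec\xi$ vanishes. The function $\varphi$ is concave, monotone
and non-negative. For $\vec\zeta\in W$ there is a rational $0<\lambda\leqslant1$ with
$\lambda\vec\zeta\leqslant\vec\xi$, whence
$\lambda\varphi(\vec\zeta)\leqslant\varphi(\vec\xi)$. So $\varphi$ is finite on $W$. As
$\vec\xi$ lies in the relative interior of $W$, there is a real affine function
$p+\ip{\vec u}{\cdot}$ that majorises $\varphi$ on $W$ and agrees with it at $\vec\xi$.
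(Apply the supporting hyperplane theorem to the real convex hull of the hypograph, which
has no new rational points.) Its coefficients are non-negative because
$\varphi\geqslant0$. Set the entries of $\vec u$ to $\infty$ in the coordinates where
$\vec\xi$ vanishes. Then $\dcl{\vec u}p0$ is valid in $\IL$ and gives the bound
$\varphi(\vec\xi)$.
\end{proof}

The sets $\IL(f)$ are generated from rational data by clauses with finitely many
premises, so they are recursively enumerable. Thus, whenever a rational declaration
belongs to no extended typing, a finite computation witnesses this.

\section{Separations}\label{s:limits}

We show that none of the simpler notions at hand can replace polyhedral chains in
Theorem~\ref{t:main}. Consider the rules
\begin{align*}
\fn{and}(\fn{tt},\fn{tt})&\to\fn{tt} &
\fn{and}(\fn{tt},\fn{ff})&\to\fn{ff} &
\fn{and}(\fn{ff},y)&\to\fn{ff}\\
\fn{not}(\fn{tt})&\to\fn{ff} &
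\fn{not}(\fn{ff})&\to\fn{tt} &
\fn{loop}(x,\fn{ff})&\to\fn{ff}.
\end{align*}
We extend them to two orthogonal, completely defined TRSs:
\begin{align*}
\RS_1\colon\quad&\fn{loop}(x,\fn{tt})\to\fn{loop}(x,\fn{and}(x,\fn{not}(x))),\\
\RS_2\colon\quad&\fn{loop}(x,\fn{tt})\to\fn{loop}(x,\fn{test}(\fn{not}(x))),
\qquad\fn{test}(y)\to\fn{and}(y,\fn{not}(y)).
\end{align*}
By a \emph{tuple interpretation} (cf.~\cite{KV21,GV22}) we mean weakly monotone size
functions $S_g$ on some $\N^d$ for all symbols, together with weakly monotone cost
functions $C_f$ from sizes to $\N$ for the defined symbols. These functions are
otherwise arbitrary. Compatibility requires, for all rules and all valuations in $\N^d$,
that the size does not increase, and that the cost of the call on the left exceeds the
total cost of the calls on the right.

\begin{proposition}\label{p:bool}
\leavevmode
\begin{enumerate}
\item $\RS_1$ is oriented by a typed polynomial interpretation, but it is not typable.
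\item $\RS_2$ is typable with five declarations for defined symbols, but it is compatible
with no tuple interpretation, no matrix interpretation and no monotone polynomial
interpretation over $\N$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the positive claims let $[\fn{tt}]=(1,0)$ and $[\fn{ff}]=(0,1)$.

(1) For $q=(a,b)$ and $q'=(\lceil a/2\rceil,0)$ declare
\[
\fn{and}\colon\dcl{(q',q')}{1+b}q,\qquad
\fn{not}\colon\dcl{(b,a)}1q,\qquad
\fn{loop}\colon\dcl{(0,(6,0))}{1+b}q .
\]
The six common rules clearly decrease by at least $1$. For either value $v$ we have
$\gamma(\fn{and}(v,\fn{not}(v)):(6,0))=2+\Phi(v:(3,3))=5$. So the remaining rule decreases
from $7+b$ to $6+b$.

Now take any size algebra and any compatible $\IA$, and let
$\alpha(x)=\top:=\sz{\fn{tt}}+\sz{\fn{ff}}$. The rules $\fn{not}(\fn{ff})\to\fn{tt}$ and
$\fn{and}(\fn{tt},\fn{tt})\to\fn{tt}$, together with monotonicity, give
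$(0,\sz{\fn{tt}})\in[\fn{and}(x,\fn{not}(x))]^\IA_\alpha$. Hence, if $\IA(\fn{loop})$
contains $(\top,\sz{\fn{tt}},m,0)$, then it contains $(\top,\sz{\fn{tt}},m+1,0)$. So no
declaration for $\fn{loop}$ is valid in $\IA$. By Theorem~\ref{t:main}, $\RS_1$ is not
typable.

(2) The following declarations justify each other:
\begin{gather*}
\fn{and}\colon\dcl{((5,0),(5,0))}1{(10,0)},\qquad
\fn{test}\colon\dcl{(5,5)}3{(10,0)},\\
\fn{not}\colon\dcl{(0,5)}1{(5,0)},\qquad
\fn{not}\colon\dcl06{(5,5)},\qquad
\fn{loop}\colon\dcl{(0,(10,0))}10 .
\end{gather*}
In the recursive rule the budget $10$ pays the costs $1+3+6$.

Given a compatible tuple interpretation, choose $\top\geqslant S_{\fn{tt}},S_{\fn{ff}}$.
The rules for $\fn{not}$ show that $\top':=S_{\fn{not}}(\top)$ is again above
$S_{\fn{tt}}$ and $S_{\fn{ff}}$, and so is $S_{\fn{not}}(\top')$. Therefore
\[
S_{\fn{test}}(\top')\geqslant S_{\fn{and}}(\top',S_{\fn{not}}(\top'))
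\geqslant S_{\fn{and}}(S_{\fn{tt}},S_{\fn{tt}})\geqslant S_{\fn{tt}} .
\]
The recursive rule now gives the contradiction
\[
C_{\fn{loop}}(\top,S_{\fn{tt}})>C_{\fn{loop}}(\top,S_{\fn{test}}(\top'))
\geqslant C_{\fn{loop}}(\top,S_{\fn{tt}}).
\]
For matrix and polynomial interpretations the same computation applies, with the first
coordinate of the interpretation of $\fn{loop}$ in place of $C_{\fn{loop}}$.
\end{proof}

It remains to rule out finite certificates of any kind. A \emph{probabilistic automaton}
consists of rational row-stochastic $d\times d$ matrices $P_a$, one for each letter $a$
of a finite alphabet $\Delta$, and a vector $\beta\in\{0,1\}^d$. For $w=a_1\cdots a_\ell$
let $P_w=P_{a_1}\cdots P_{a_\ell}$. An \emph{instance} is an automaton together with a
rational threshold $\theta>0$. It is \emph{empty} if
$e_1^{\mathsf T}P_w\beta\leqslant\theta$ for all $w\in\Delta^*$. Emptiness is
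undecidable~\cite{Paz71,GO10}. As non-emptiness is semi-decidable, the empty instances
are not recursively enumerable.

We call the potentials of a size algebra \emph{linear} if $\sz v_i\leqslant|v|$ for all
values $v$ and all $i$.

\begin{theorem}\label{t:undec}
From an instance one can compute an orthogonal, completely defined TRS $\RS$ and a size
algebra with linear potentials such that the following hold.
\begin{enumerate}
\item If the instance is empty, then $\RS$ is well-typed wrt.\ a functional, monotone
signature. In particular $\mathrm{rc}(n)\in O(n)$.
\item Otherwise some basic term has an infinite innermost derivation.
\end{enumerate}
\end{theorem}
\begin{proof}
Add a letter $\#$ with $P_\#=\theta^{-1}\beta e_1^{\mathsf T}$. From now on, words and
letters are taken over $\Delta\cup\{\#\}$. Let $\mathbf1=(1,\dots,1)^{\mathsf T}$ and
$G(w)=e_1^{\mathsf T}P_w\mathbf1$. For $w_0,\dots,w_k\in\Delta^*$ we have
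\[
G(w_0\#w_1\#\cdots\#w_k)=\prod_{i<k}\theta^{-1}e_1^{\mathsf T}P_{w_i}\beta .
\]
So $G\leqslant1$ if the instance is empty, and $G$ is unbounded otherwise. Choose an
integer $K\geqslant2$ such that all $M_a=KP_a$ are integer matrices.

We use three types. Numbers are built from $\fn 0$ and $\fn s$. Words are built from
$\fn e$ and one unary constructor for each letter. Token lists are built from $\fn{nil}$
and unary constructors $\fn t_1,\dots,\fn t_d$. The rules are as follows, for all letters
$a$, all $1\leqslant i\leqslant d$ and all $0\leqslant j<K$.
\begin{align*}
\fn{div}(\fn s^j(\fn 0))&\to\fn 0 &
\fn{div}(\fn s^K(x))&\to\fn s(\fn{div}(x))\\
\fn{ini}(\fn 0)&\to\fn{nil} &
\fn{ini}(\fn s(x))&\to\fn t_1(\fn{ini}(x))\\
\fn{len}(\fn{nil})&\to\fn 0 &
\fn{len}(\fn t_i(z))&\to\fn s(\fn{len}(z))\\
\fn{step}_a(\fn{nil})&\to\fn{nil} &
\fn{step}_a(\fn t_i(z))&\to
\fn t_1^{(M_a)_{i1}}(\cdots\fn t_d^{(M_a)_{id}}(\fn{step}_a(z))\cdots)\\
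\fn{run}(\fn e,x)&\to\fn{ini}(x)\\
\fn{run}(a(y),\fn 0)&\to\fn{nil} &
\fn{run}(a(y),\fn s(x))&\to\fn{step}_a(\fn{run}(y,\fn{div}(x)))\\
\fn{loop}(y,\fn 0)&\to\fn 0 &
\fn{loop}(y,\fn s(x))&\to\fn{loop}(y,\fn{len}(\fn{run}(y,\fn{div}(x))))
\end{align*}
This TRS is orthogonal and completely defined. Let $I=\{1,\dots,d\}$,
$[\fn s](\xi)=(\xi_1+1)e_1$ and $[\fn t_i](\xi)=\xi+e_i$, and map all other constructors to
$0$. These potentials are linear. For arguments of number type we abbreviate the
annotation $ue_1$ by $u$.

(1) Suppose $G\leqslant1$. Then $N(q)=\sup_we_1^{\mathsf T}P_wq$ is at most $\max_iq_i$ and
at least $q_1$. Moreover, since $P_wM_a=KP_{wa}$,
\begin{equation}\label{e:norm}
N(M_aq+\mathbf1)\leqslant KN(q)+1 .
\end{equation}
Put $U(q)=\lceil N(q)\rceil+3$ and declare, for every $q$,
\begin{align*}
\fn{div}&\colon\dcl{(q_1+1)/K}1q, &
\fn{ini}&\colon\dcl{q_1+1}1q, &
\fn{len}&\colon\dcl{(q_1+1)\mathbf1}1q,\\
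\fn{step}_a&\colon\dcl{M_aq+\mathbf1}1q, &
\fn{run}&\colon\dcl{(0,U(q))}2q, &
\fn{loop}&\colon\dcl{(0,5)}1q .
\end{align*}
This signature is functional and monotone. We check the rules, choosing $q_\pi=w_\pi$ at
every position. Words always have annotation $0$, so they can be shared freely.
\begin{itemize}
\item The rules with right-hand side $\fn 0$ or $\fn{nil}$ need only $p_l\geqslant1$.
\item In the recursive rules for $\fn{div}$, $\fn{ini}$ and $\fn{len}$ the budget is
$q_1+1$. In those for $\fn{step}_a$ it is $(M_aq)_i+1$. This is exactly the cost of the
constructors on the right plus the cost $1$ of the recursive call. The demand on the
variable equals its annotation.
\item For $\fn{run}(\fn e,x)$ the budget $1$ pays for $\fn{ini}$. The demand on $x$ is
$q_1+1\leqslant U(q)$.
\item For $\fn{run}(a(y),\fn s(x))$ the budget is $1+U(q)\geqslant4$, and the three calls
cost $4$. By~\eqref{e:norm}, the demand on $x$ is
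\[
\frac{U(M_aq+\mathbf1)+1}K\leqslant\frac{K\lceil N(q)\rceil+5}K\leqslant U(q).
\]
\item For $\fn{loop}(y,\fn s(x))$ the budget is $5$, and the four calls cost $5$. The
demand on $x$ is $(U(6\cdot\mathbf1)+1)/K\leqslant10/2=5$.
\end{itemize}
So $\RS$ is well-typed. The linear bound follows from Theorems~\ref{t:main}
and~\ref{t:sound}.

(2) Choose $w=a_1\cdots a_\ell$ with $G(w)\geqslant2K$, and let
$v=a_\ell(\cdots a_1(\fn e)\cdots)$. We identify $n$ with $\fn s^n(\fn 0)$. Put
$\rho(n)=\lfloor(n-1)/K\rfloor$. Then $\rho(n)\geqslant n/K-1$, and so
$\rho^j(n)\geqslant n/K^j-2$ for all $j$. Let $n\geqslant4K^{\ell+1}$. Then
$\rho^j(n)\geqslant1$ for all $j\leqslant\ell$. Hence $\fn{run}(v,\rho(n))$ evaluates to the
value of
\[
\fn{step}_{a_\ell}(\cdots\fn{step}_{a_1}(\fn{ini}(\rho^{\ell+1}(n)))\cdots).
\]
The symbol $\fn{step}_a$ multiplies the row vector of token counts by $M_a$ from the right.
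Thus $\fn{loop}(v,n)\ito^+\fn{loop}(v,n')$, where
\[
n'=\rho^{\ell+1}(n)\,K^\ell G(w)\geqslant
\Bigl(\frac n{K^{\ell+1}}-2\Bigr)\,2K^{\ell+1}=2n-4K^{\ell+1}\geqslant n .
\]
Repeating this argument gives an infinite derivation.
\end{proof}

\begin{corollary}\label{c:undec}
Let $\mathcal X$ be a class of TRSs that are innermost terminating on basic terms. Suppose
that $\mathcal X$ contains every orthogonal, completely defined TRS that is well-typed
wrt.\ a functional signature with linear potentials. Then $\mathcal X$ is not recursively
enumerable. In particular, typability is undecidable, and some typable TRS has no
finitely generated typing that declares every defined symbol, whatever the size algebra.
\end{corollary}
\begin{proof}
The TRS of Theorem~\ref{t:undec} belongs to $\mathcal X$ exactly if the instance is empty.
This proves the first claim. By Theorems~\ref{t:main} and~\ref{t:sound}, the typable TRSs
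form such a class.

By Theorem~\ref{t:main}(2), a finitely generated typing that declares every defined symbol
amounts to a compatible polyhedral interpretation that bounds all costs. Compatibility of
a polyhedral interpretation is decidable: for each rule and each defining inequality, one
solves a linear program with the constraints from the proof of Lemma~\ref{l:strong}. These
programs involve only finitely many output coordinates of the maps $[c]$, and all others
may be set to $0$. So the TRSs with such a typing are recursively enumerable, and they
cannot include all typable ones.
\end{proof}

The corollary applies to every type system that guarantees termination and contains the
linear system with unrestricted resource-polymorphic recursion. The inference algorithms
of~\cite{HH10,KHRG25} are known to be incomplete. For the type system studied here,
incompleteness is unavoidable.

\section{Conclusion}\label{s:conclusion}

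We have identified the interpretations that correspond exactly to univariate amortised
analysis of constructor TRSs. Declarations are the linear inequalities valid in an
interpretation, and typing derivations are their Farkas certificates. The result is a
strict hierarchy: matrix interpretations are weaker than polyhedral interpretations, which
match finitely generated typings, and these are weaker than polyhedral chains, which match
arbitrary typings. The first two levels have finite certificates. The last one has none.

The scope of the results should be kept in mind. The signatures produced by
Theorem~\ref{t:main} may contain several declarations with the same result annotation, as
in~\cite{MS20}. For the functional signatures of~\cite{HM14} the exact statement is
Proposition~\ref{p:gamma}, which assumes monotonicity. We do not know whether every typable
TRS has a functional typing. Theorem~\ref{t:least} concerns annotations of fixed length with
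entries in $[0,\infty]$. Finally, we have not treated non-constructor systems or the
multivariate analyses of~\cite{HAH12,HM15}. A duality theorem for the latter would have to
describe the joint sizes of several variables, and we leave it open.

\begin{thebibliography}{99}

\bibitem{BK96} F.~Benoy and A.~King.
Inferring argument size relationships with CLP($\mathcal R$).
In \emph{Proc.\ LOPSTR}, 1996.

\bibitem{BT00} V.~D.~Blondel and J.~N.~Tsitsiklis.
The boundedness of all products of a pair of matrices is undecidable.
\emph{Systems \& Control Letters}, 41(2), 2000.

\bibitem{BCMT01} G.~Bonfante, A.~Cichon, J.-Y.~Marion, and H.~Touzet.
Algorithms with polynomial interpretation termination proof.
\emph{J.\ Funct.\ Program.}, 11(1), 2001.

\bibitem{CH78} P.~Cousot and N.~Halbwachs.
Automatic discovery of linear restraints among variables of a program.
In \emph{Proc.\ POPL}, 1978.

\bibitem{EWZ08} J.~Endrullis, J.~Waldmann, and H.~Zantema.
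Matrix interpretations for proving termination of term rewriting.
\emph{J.\ Autom.\ Reasoning}, 40, 2008.

\bibitem{GO10} H.~Gimbert and Y.~Oualhadj.
Probabilistic automata on finite words: decidable and undecidable problems.
In \emph{Proc.\ ICALP}, 2010.

\bibitem{GV22} L.~Guo and D.~Vale.
Analyzing innermost runtime complexity through tuple interpretations.
In \emph{Proc.\ LSFA}, 2022. arXiv:2303.13256.

\bibitem{HAH12} J.~Hoffmann, K.~Aehlig, and M.~Hofmann.
Multivariate amortized resource analysis.
\emph{ACM Trans.\ Program.\ Lang.\ Syst.}, 34(3), 2012.

\bibitem{HH10} J.~Hoffmann and M.~Hofmann.
Amortized resource analysis with polymorphic recursion and partial big-step operational
semantics. In \emph{Proc.\ APLAS}, 2010.

\bibitem{HJ03} M.~Hofmann and S.~Jost.
Static prediction of heap space usage for first-order functional programs.
In \emph{Proc.\ POPL}, 2003.

\bibitem{HM14} M.~Hofmann and G.~Moser.
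Amortised resource analysis and typed polynomial interpretations (extended version).
arXiv:1402.1922, 2014.

\bibitem{HM15} M.~Hofmann and G.~Moser.
Multivariate amortised resource analysis for term rewrite systems.
In \emph{Proc.\ TLCA}, LIPIcs 38, pages 241--256, 2015.

\bibitem{KHRG25} D.~M.~Kahn, J.~Hoffmann, T.~Reps, and J.~Grosen.
Efficient cost bounds with linear maps. arXiv:2509.22982, 2025.

\bibitem{KV21} C.~Kop and D.~Vale.
Tuple interpretations for higher-order complexity.
In \emph{Proc.\ FSCD}, 2021.

\bibitem{MS20} G.~Moser and M.~Schneckenreither.
Automated amortised resource analysis for term rewrite systems.
\emph{Sci.\ Comput.\ Program.}, 185, 2020. arXiv:1811.09071.

\bibitem{Paz71} A.~Paz.
\emph{Introduction to Probabilistic Automata}. Academic Press, 1971.

\bibitem{PH21} L.~Pham and J.~Hoffmann.
Typable fragments of polynomial automatic amortized resource analysis.
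In \emph{Proc.\ CSL}, 2021. arXiv:2010.16353.

\bibitem{PR04} A.~Podelski and A.~Rybalchenko.
A complete method for the synthesis of linear ranking functions.
In \emph{Proc.\ VMCAI}, 2004.

\bibitem{RGGH21} V.~Rajani, M.~Gaboardi, D.~Garg, and J.~Hoffmann.
A unifying type-theory for higher-order (amortized) cost analysis.
\emph{Proc.\ ACM Program.\ Lang.}, 5(POPL), 2021.

\bibitem{Sch86} A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{SG91} K.~Sohn and A.~Van Gelder.
Termination detection in logic programs using argument sizes.
In \emph{Proc.\ PODS}, 1991.

\bibitem{Yam22} A.~Yamada.
Tuple interpretations for termination of term rewriting.
\emph{J.\ Autom.\ Reasoning}, 66, 2022.

\end{thebibliography}
\end{document}
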